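\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\Syl}{Syl}

\begin{document}

\title[A probabilistic Kegel--Wielandt theorem]{Subnormalizers and a sharp probabilistic Kegel--Wielandt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a subgroup $H$ of a finite group $G$, we consider the probability that a Sylow $p$-subgroup of $G$ meets $H$ in a Sylow $p$-subgroup of $H$. By Kleidman's solution of the Kegel--Wielandt conjecture, $H$ is subnormal in $G$ when this probability is $1$ for every prime $p$. We prove that $H$ is already subnormal when it exceeds $1/(p+1)$ for every $p$. This bound cannot be lowered for any prime.
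\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a subgroup of a finite group $G$. A Sylow $p$-subgroup $P$ of $G$ \emph{reduces into} $H$ if $P\cap H$ is a Sylow $p$-subgroup of $H$. Writing $n_p(G)=|\Syl_p(G)|$, the probability of this event is
\[
\kappa_p(G,H)=\frac{|\{P\in\Syl_p(G) \mid P\cap H\in\Syl_p(H)\}|}{n_p(G)}.
\]

If $H$ is subnormal in $G$, then $\kappa_p(G,H)=1$ for every $p$. The converse was proposed by Kegel \cite{kegel}, who proved it for solvable $H$, and by Wielandt \cite{wielandt}. Kleidman \cite{kleidman} proved it in general, using the classification of finite simple groups (CFSG). The condition $\kappa_p(G,H)=1$ for a single prime $p\geq5$ was then analysed by Guralnick, Kleidman and Lyons \cite{gkl}.

In the spirit of Gustafson's theorem \cite{gustafson}, one may ask whether a fixed proportion of the Sylow subgroups is enough to detect subnormality. Two extreme situations have been studied. Gheri \cite{gheri:degnil} proved that a cyclic $p$-subgroup $H$ with $\kappa_p(G,H)>1/(p+1)$ is subnormal, and this is the basis of his solvability criterion in \cite{gheri:solv}. Guralnick, Mar\'oti, Mart\'inez Madrid, Moret\'o and Rizo \cite[Theorem C]{gmmmr} bounded $\kappa_p(G,H)$ when $H$ contains a Sylow $p$-subgroup of $G$. For arbitrary subgroups, as far as we know, no proportion smaller than $1$ was known to suffice. In fact a single prime gives no gap at all: in an example from \cite{gmmmr}, with $q$ even, $G=SL_2(q)$ and $H$ dihedral of order $2(q-1)$, we have $\kappa_2(G,H)=(q-1)/(q+1)$.

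Our main result gives the exact answer.

\begin{teo}\label{main}
Let $H$ be a subgroup of a finite group $G$. If $\kappa_p(G,H)>1/(p+1)$ for every prime $p$, then $H$ is subnormal in $G$. The bound is best possible for each $p$.
\end{teo}

In particular, $H$ is subnormal as soon as more than a third of the Sylow $p$-subgroups reduce into it, for each $p$. We deduce Theorem \ref{main} from a stronger statement about single elements. Wielandt's \emph{subnormalizer} $S_G(x)$ is the set of those $g\in G$ for which $\langle x\rangle$ is subnormal in $\langle x,g\rangle$. As in \cite{gheri:solv}, we put $\spr_G(x)=|S_G(x)|/|G|$.

\begin{teo}\label{elements}
A subgroup $H$ of a finite group $G$ is subnormal if and only if
\[
\spr_G(x)>\frac{\spr_H(x)}{p+1}
\]
for every prime $p$ and every $p$-element $x\in H$.
\end{teo}

We record two consequences. The first one extends Kegel's theorem \cite{kegel} that a subgroup permuting with all Sylow subgroups is subnormal.

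\begin{cor}\label{conseq}
A subgroup $H$ is subnormal in $G$ if, for each prime $p$ dividing $|H|$, one of the following holds.
\begin{itemize}
\item[i)] $HP=PH$ for more than $n_p(G)/(p+1)$ Sylow $p$-subgroups $P$ of $G$.
\item[ii)] $n_p(H)>n_p(G)/(p+1)$.
\end{itemize}
\end{cor}

Our proof depends on CFSG but not on \cite{kleidman} or \cite{gkl}, so it includes a new proof of the Kegel--Wielandt conjecture. We do borrow from Kleidman the plan of reducing to a pair of simple groups and comparing the behaviour of a $p$-element in the two. The main new tool is an upper bound for $\spr_G(x)$ in classical groups (Proposition \ref{count}). We combine it with the results on fixed point ratios of Burness \cite{burness} and of Burness and Guralnick \cite{bg}.

Apart from algebraic groups, every group below is finite. The set of prime divisors of $|H|$ is denoted by $\pi(H)$.

\section{Outline of the proof}

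By a theorem of Casolo \cite{casolo}, if $x$ is a $p$-element, then $\spr_G(x)$ is the proportion of Sylow $p$-subgroups of $G$ that contain $x$. Equivalently, for $P\in\Syl_p(G)$,
\begin{equation}\label{casolo}
\spr_G(x)=\frac{|x^G\cap P|}{|x^G|}.
\end{equation}
The next lemma is essentially due to Gheri.

\begin{lem}\label{basic}
Let $x$ be a $p$-element of $G$.
\begin{itemize}
\item[i)] If $x\in K\leq G$, then $\spr_G(x)\leq\spr_K(x)$, with equality if $K$ is subnormal in $G$.
\item[ii)] If $\spr_G(x)>1/(p+1)$, then $x\in O_p(G)$.
\item[iii)] If $N\unlhd G$, then $\spr_G(x)=\spr_{G/N}(xN)\,\spr_{N\langle x\rangle}(x)$. If $N$ is a $p'$-group, the last factor is $1/|N:C_N(x)|$.
\end{itemize}
\end{lem}
\begin{proof}
Parts (i) and (ii) follow from \cite[Lemma 3.3]{gheri:solv} and \cite[Proposition 2.1]{gheri:degnil}. For (iii) (compare \cite{gheri:pelem}), choose $P\in\Syl_p(G)$ at random. Then $x\in PN$ with probability $\spr_{G/N}(xN)$. Given that $PN$ is a particular subgroup $K$ containing $x$, we have $x\in P$ with probability $\spr_K(x)$. This equals $\spr_{N\langle x\rangle}(x)$, because $N\langle x\rangle$ is subnormal in $K$. If $N$ is a $p'$-group, $\langle x\rangle$ is one of the $|N:C_N(x)|$ Sylow $p$-subgroups of $N\langle x\rangle$.
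\end{proof}

We first check that the other statements follow from Theorem \ref{elements}.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{conseq}]
The Sylow $p$-subgroups of $H$ are conjugate, so each of them equals $P\cap H$ for the same number of $P\in\Syl_p(G)$. Hence $\spr_G(x)\geq\kappa_p(G,H)\spr_H(x)$ for every $p$-element $x\in H$, and Theorem \ref{elements} applies. For sharpness, let $H$ be a Sylow $p$-subgroup of $G=PSL_2(p)$. Then $H$ is not subnormal, $\kappa_p(G,H)=1/(p+1)$, and all Sylow subgroups for the other primes reduce into $H$.

If $HP=PH$, then $|H:H\cap P|=|HP:P|$ is prime to $p$, so $P$ reduces into $H$. Also, at least $n_p(H)$ Sylow $p$-subgroups reduce into $H$. The corollary follows.
\end{proof}

One implication of Theorem \ref{elements} is Lemma \ref{basic}(i). For the rest of this section, let $(G,H)$ be a counterexample to the other one, with $|G|+|H|$ minimal.

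\begin{prop}\label{reduction}
The groups $G$ and $H$ are nonabelian simple, and $H$ is a component of every proper subgroup of $G$ containing it.
\end{prop}
\begin{proof}
By Lemma \ref{basic}(i), the hypothesis passes to the pairs $(K,H)$ with $H\leq K\leq G$ and to the pairs $(G,K)$ with $K\unlhd H$. In particular, $H$ is subnormal in every proper subgroup containing it. If $N\unlhd G$ and $x\in H$ is a $p$-element, then
\[
\frac{\spr_G(x)}{\spr_H(x)}=\frac{\spr_{G/N}(xN)}{\spr_{HN/N}(xN)}\cdot\frac{\spr_{N\langle x\rangle}(x)}{\spr_{(H\cap N)\langle x\rangle}(x)},
\]
and the last factor is at most $1$. So the hypothesis also passes to $(G/N,HN/N)$.

Let $N$ be any minimal normal subgroup of $G$. Then $HN$ is subnormal in $G$, and therefore $HN=G$. It follows that $H$ contains no nontrivial normal subgroup of $G$. A proper normal subgroup $K$ of $H$ is subnormal in $G$ by minimality. Minimal normal subgroups normalize all subnormal subgroups, so $K\unlhd HN=G$ and $K=1$. Thus $H$ is simple, and it is nonabelian by Lemma \ref{basic}(ii).

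Suppose that $N\neq G$, so that $H\cap N=1$. Choose $p\in\pi(H)$ with $O_p(N)=1$, and $x\in H$ of order $p$. The formula above gives $\spr_{N\langle x\rangle}(x)>1/(p+1)$. Hence $x\in O_p(N\langle x\rangle)$ and $x$ centralizes $N$. But then $H$ centralizes $N$ and is normal in $G$, a contradiction.
\end{proof}

Let $1\neq x\in H$ be a $p$-element. Every Sylow $p$-subgroup of $H$ contains a conjugate of $\langle x\rangle$, so
\begin{equation}\label{first}
\frac1{\spr_G(x)}<\frac{p+1}{\spr_H(x)}\leq(p+1)\,|H:N_H(\langle x\rangle)|.
\end{equation}
Burnside's transfer theorem gives $|N_H(\langle x\rangle)|\geq2p$, whence
\begin{equation}\label{second}
\frac1{\spr_G(x)}<\frac35\,|H|\qquad\text{if }p\geq5.
\end{equation}
Our aim is to find an element violating one of these inequalities. When $|\pi(H)|=3$, the group $H$ is one of the eight in Table \ref{three} (see \cite{zav}). In that table $p$ is the largest prime in $\pi(H)$ and $t$ is an involution, taken to be a transvection in $PSU_4(2)$.

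\begin{table}[ht]
\caption{The simple groups with three prime divisors}\label{three}
\small
\begin{tabular}{lccc@{\qquad}lccc}
\toprule
$H$&$p$&$n_p(H)$&$\spr_H(t)$&$H$&$p$&$n_p(H)$&$\spr_H(t)$\\
\midrule
$A_5$&5&6&3/15&$PSL_2(8)$&7&36&7/63\\
$A_6$&5&36&5/45&$PSU_3(3)$&7&288&7/63\\
$PSU_4(2)$&5&1296&5/45&$PSL_3(3)$&13&144&5/117\\
$PSL_2(7)$&7&8&5/21&$PSL_2(17)$&17&18&9/153\\
\bottomrule
\end{tabular}
\end{table}

In particular,
\begin{equation}\label{third}
\frac1{\spr_G(x)}<7776\qquad\text{if }\pi(H)=\{2,3,5\}\text{ and }|x|=5.
\end{equation}

We need the following consequence of the main theorem of \cite{bg}.

\begin{teo}[{\cite[Theorem A and Corollary 2.5]{gmmmr}}]\label{fpr}
Let $X$ be a nonabelian simple primitive group of degree $n$, and let $p\in\pi(X)$ be odd. Then some $p$-element of $X$ fixes fewer than $n/2$ points. Moreover, some element of order $p$ fixes at most $n/(p+1)$ points, unless $X$ is alternating, or $X\simeq SL_2(p+1)$ with $p$ a Mersenne prime.
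\end{teo}

\begin{lem}\label{cyclic}
If $G$ is not alternating and $p\in\pi(H)$ is odd, then the Sylow $p$-subgroups of $G$ are not cyclic.
\end{lem}
\begin{proof}
Suppose they are cyclic. Let $x\in H$ have order $p$, and let $M\geq H$ be a maximal subgroup of $G$. The subgroups of order $p$ of $G$ are conjugate, and each Sylow $p$-subgroup contains just one of them. So $\spr_G(x)/\spr_H(x)$ is the proportion of these subgroups lying in $H$. This is at most $|x^G\cap M|/|x^G|$, the fixed point ratio of $x$ on the cosets of $M$. If $p$ is a Mersenne prime, all proper subgroups of $SL_2(p+1)$ are solvable, so $G$ is not this group. By Theorem \ref{fpr} the ratio is at most $1/(p+1)$, a contradiction.
\end{proof}

Two steps remain.
\begin{itemize}
\item[\textit{Step 1}] We prove upper bounds for $\spr_G(x)$ when $x$ is a semisimple element of a group of Lie type (Section \ref{semisimple}). These do not involve $H$.
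\item[\textit{Step 2}] We go through the simple groups $G$ (Section \ref{simple}). Lemma \ref{cyclic} rules out most of the large subgroups $H$, while the other subgroups contradict (\ref{first}).
\end{itemize}

\section{Semisimple elements}\label{semisimple}

In this section $G$ is any simple group of Lie type over $\mathbb F_q$, of characteristic $r$. We refer to \cite{gls,mt} for standard facts on these groups.

\subsection{Involutions}

\begin{prop}\label{invol}
Suppose that $r\geq5$ and that the ambient algebraic group has rank $\ell\geq2$. If $t\in G$ is an involution, then $\spr_G(t)\leq1/(3q^{\ell-1})$. If $G=G_2(q)$, then $\spr_G(t)\leq1/q^3$.
\end{prop}
\begin{proof}
Embed $G$ as a normal subgroup of $\mathbf G^\sigma$, with $\mathbf G$ simple of adjoint type and $\sigma$ a Frobenius map. Let $\mathbf{NL}$ be minimal among the $\sigma$-stable parabolic subgroups containing $t$, with unipotent radical $\mathbf N$ and $\sigma$-stable Levi complement $\mathbf L$. Put $N=\mathbf N^\sigma$ and $L=\mathbf L^\sigma$. By the Schur--Zassenhaus theorem we may assume $t\in L$. By minimality and the Borel--Tits theorem, $r$ does not divide $|C_L(t)|$. Hence $C_{\mathbf L}(t)^\circ$ is a maximal torus.

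Let $\Phi\supseteq\Phi_L$ be the root systems of $\mathbf G$ and $\mathbf L$ for this torus, and let $\Psi=\{\alpha\in\Phi\mid\alpha(t)=-1\}$. Then $\Phi_L\subseteq\Psi\neq\emptyset$. Half of the roots in $\Psi\setminus\Phi_L$ occur in $\mathbf N$, so Lemma \ref{basic} gives
\[
\spr_G(t)\leq\spr_{NL}(t)=q^{-e}\spr_L(t),\qquad e=|\Psi\setminus\Phi_L|/2.
\]

Choose $\alpha\in\Psi$, with $\alpha\in\Phi_L$ if $\Phi_L\neq\emptyset$. Let $\beta\neq\pm\alpha$ be a root not orthogonal to $\alpha$. One of $\beta\pm\alpha$ is a root, so the plane spanned by $\alpha$ and $\beta$ contains roots $\pm\gamma\in\Psi\setminus\{\pm\alpha\}$, as well as a root outside $\Psi$. Since $\Phi_L$ is the intersection of $\Phi$ with a subspace, $\gamma\notin\Phi_L$. The span of the roots not orthogonal to $\alpha$ is invariant under the Weyl group, so it is the whole space, and there are at least $\ell-1$ such planes.

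If $\Phi_L=\emptyset$, we also count $\pm\alpha$ and get $e\geq\ell$. Otherwise $e\geq\ell-1$. In this case $L$ has a component of order divisible by $r$, which $t$ does not centralize. So $t\notin O_2(L)$ and $\spr_L(t)\leq1/3$. Finally, in type $G_2$ we have $|\Psi|=8$ and $|\Phi_L|\leq2$, so $e\geq3$.
\end{proof}

\subsection{Elements of odd order in classical groups}

Let $G$ be $PSL^\epsilon_n(q)$ with $n\geq3$, or $PSp_n(q)$ with $n\geq4$, or $P\Omega_n(q)$, of any type, with $n\geq7$. Here $\epsilon=\pm$ and $PSL^-=PSU$. Let $V$ be the natural module and let $I$ be $GL_n^\epsilon(q)$, $Sp_n(q)$ or $O_n(q)$, respectively. For an odd prime $p\neq r$ we define $d=d(p)$ and $u=u(p)$ as follows.
\begin{itemize}
\item In the linear and unitary cases, $d$ is the order of $\epsilon q$ modulo $p$, and $u=q^d$.
\item Otherwise, $d$ is twice the order of $q^2$ modulo $p$, and $u=q^{d/2}$.
\end{itemize}
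Let $Q$ be the $p$-part of $u^2-1$, so that $p\leq Q\leq u+1$. A Sylow $p$-subgroup $P$ of $I$ lies in a wreath product $C_Q\wr S_k$, where $k=\lfloor n/d\rfloor$, or possibly $k=n/d-1$ in the orthogonal case (see \cite{weir} and \cite[\S\S4.8, 4.10]{gls}). This group permutes $k$ independent subspaces of dimension $d$, which we call \emph{blocks}, and is trivial on a complement of their sum. In particular, $P$ is cyclic if $d>n/2$.

For $x\in G$ of order $p$, let $\hat x\in I$ be a $p$-element lifting $x$, chosen of order $p$ if possible. Then $\spr_G(x)=\spr_I(\hat x)$ by Lemma \ref{basic}. If the class of $\hat x$ in the algebraic group has dimension $2e$, then
\begin{equation}\label{class}
|\hat x^I|\geq(q(q-1))^e.
\end{equation}
Indeed, the index of the centralizer in the connected group is $q^e$ times the value at $q$ of a product of cyclotomic polynomials of total degree $e$.

\begin{prop}\label{count}
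Suppose that $p\geq5$, $k\geq2$ and $u\neq4$. If $x\in G$ has order $p$, then
\[
\spr_G(x)\leq|\hat x^I|^{-3/4}.
\]
Moreover, $|\hat x^I|\geq(u-1)^{10}/4$ if $n\geq8$, and $|\hat x^I|\geq(u-1)^8/4$ if $d=3$.
\end{prop}
\begin{proof}
Put $w=u-1$. The hypotheses force $w\geq7$. Let $\eta=1$ in the orthogonal case and $\eta=0$ otherwise. Until the last paragraph we assume that $\hat x$ has order $p$.

The primitive $p$-th roots of unity split into $m=(p-1)/d$ sets of size $d$. Each set is the set of eigenvalues, on a block, of exactly $d$ elements of $C_Q$. Let $s_i$ be the multiplicity of the $i$-th set among the eigenvalues of $\hat x$, and put $s=s_1+\dots+s_m$ and $s_0=k-s$. For this vector $(s_0,\dots,s_m)$, and likewise for any vector of nonnegative integers with its own sum $k$, define
\[
E=\sum_{0\leq i<j}s_is_j,\qquad F=d(k^2-s_0^2)-\sum_{i\geq1}s_i^2-\eta s=2E+(d-1)(k+s_0)s-\eta s.
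\]
Put $F_*=2E$ if $d=1$, and $F_*=2E+ds$ if $d\geq2$. In the first case $F=F_*$. In the second,
\[
F-F_*\geq((d-1)k-\eta-d)s\geq-2
\]
for every vector. For the vector of $\hat x$ we have $F\geq F_*\geq4$, because $\hat x$ is not scalar, $k\geq2$, and $k\geq3$ if $d=1$ or $(d,\eta)=(2,1)$.

\emph{The size of the class.} Let $D=s(2n-sd-\eta)-\sum_{i\geq1}s_i^2$. As $n\geq kd$, we have $D\geq F$. We claim that
\begin{equation}\label{lower}
|\hat x^I|\geq w^D/4.
\end{equation}
For $d=1$ this follows from (\ref{class}). For $d\geq2$ we have $C_I(\hat x)=I_0\times\prod_{i\geq1}GL^\pm_{s_i}(u)$, where $I_0$ is the classical group on the fixed space, of dimension $n-sd$. The order formulas give $|GL^\pm_{s_i}(u)|\leq u^{s_i^2}(1+1/u)$ and $|I:I_0|\geq u^{s(2n-sd-\eta)}/4$. At most $s\leq D$ of the factors $GL^\pm_{s_i}(u)$ are nontrivial, and (\ref{lower}) follows.

Let $n\geq8$. If $d=1$, then $D\geq2n-2$. If $d\geq2$ and $s=1$, then $D\geq3n/2-2$. If $d\geq2$ and $2\leq s\leq n/2$, then $D\geq s(n-s-1)$. So $D\geq10$ in all cases. If $d=3$ and $n\in\{6,7\}$, then $s\leq2$ and $D\geq s(12-4s)=8$. This proves the last assertion of the statement. By (\ref{casolo}) and (\ref{lower}), it remains to show that
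\begin{equation}\label{upper}
|\hat x^I\cap P|\leq w^{F/4}/\sqrt2.
\end{equation}

\emph{Elements of the base group.} Since $\binom{a+b}a\leq2^{ab}$ and $d\leq1.45^d$, the number of elements of $C_Q^k$ with a given vector is
\begin{equation}\label{base}
d^s\,\frac{k!}{s_0!\cdots s_m!}\leq d^s2^E\leq1.45^{F_*}.
\end{equation}
Note that $1.45\leq0.892\,w^{1/4}$.

\emph{Cycles of blocks.} We first check that
\[
(p-1)!\,Q^{p-1}\leq0.46\,w^{p(p-1)/4}.
\]
Let $p=5$. Either $u=9$ and $Q=5$, or $w\geq10$ and $Q\leq(w+2)/2$, because $u\pm1$ is not a power of $5$. Let $p=7$. Either $u=8$ and $Q=7$, or $w\geq12$ and $Q\leq w+2$. In these four cases the inequality is immediate. If $p\geq11$, the left side is at most $(pQ/2)^{p-1}\leq w^{2(p-1)}$, which is enough.

Now $\binom kp\leq(p+1)^{k-p}\leq w^{(p-1)(k-p)/2}$. So the number of ways to choose a $p$-cycle on $k$ blocks, together with entries from $C_Q$ along it having a prescribed product, is
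\begin{equation}\label{cycle}
\binom kp(p-1)!\,Q^{p-1}\leq0.46\,w^{(p-1)(2k-p)/4}.
\end{equation}

Consider the conjugates of $\hat x$ in $C_Q\wr S_k$ having exactly $j\geq1$ cycles of length $p$ on the blocks. Along such a cycle the entries have product $1$, and each $p$-th root of unity is an eigenvalue of multiplicity $d$. Deleting the cycle therefore subtracts $(1,d,\dots,d)$ from the vector. This lowers $k$ by $p$ and lowers $F$ by $(p-1)(d(2k-p)-\eta)$. The latter number equals $(p-1)(2k-p)$ if $d=1$, and exceeds it by at least $2$ if $d\geq2$. So, if $F_*'$ is the value of $F_*$ after all $j$ cycles are deleted, then
\[
F\geq F_*'+\sum_{i=0}^{j-1}(p-1)\bigl(2(k-ip)-p\bigr)\geq20.
\]
Choose the cycles one at a time by (\ref{cycle}), and the remaining entries by (\ref{base}). Each element is obtained $j!$ times, so there are at most $0.46^jw^{F/4}/j!$ such conjugates.

If no $j\geq1$ occurs, then $|\hat x^I\cap P|\leq0.892^4w^{F/4}$. Otherwise
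\[
|\hat x^I\cap P|\leq\bigl(0.892^{20}+\exp(0.46)-1\bigr)w^{F/4}<0.69\,w^{F/4}.
\]
In both cases (\ref{upper}) holds.

Finally, suppose that $x$ has no lift of order $p$. Then $d=1$, and $\hat x^p$ is a scalar $\zeta$ which is not a $p$-th power in $C_Q$. Every conjugate of $\hat x$ in $C_Q\wr S_n$ consists of $n/p$ cycles, each with product $\zeta$. Put $F=n^2(1-1/p)$, the dimension of the class. Then (\ref{cycle}) gives $|\hat x^I\cap P|\leq w^{F/4}$, and (\ref{class}) gives $|\hat x^I|\geq w^F$. As $F\geq20$, the proof is complete.
\end{proof}

If $p\geq5$ and $u=4$, then $p=5$, and a constant bound will be enough.

\begin{lem}\label{four}
Suppose that $n\geq8$, $u(5)=4$, and that $x\in G$ and $\hat x$ both have order $5$. Then $\spr_G(x)\leq1/7776$.
\end{lem}
\begin{proof}
Here $d\in\{1,2,4\}$. The space $V$ is the orthogonal sum of the fixed space of $\hat x$ and of nondegenerate invariant subspaces of dimension $d$. So $\hat x$ induces a nonscalar element $y$ on some nondegenerate subspace of dimension $8$. Let $J$ be the isometry group of this subspace. By Lemma \ref{basic}, $\spr_G(x)\leq\spr_J(y)$, and we estimate the latter by (\ref{casolo}).

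If $J$ is $Sp_8(2)$ or $O_8^\pm(2)$, a Sylow $5$-subgroup has order at most $25$, and $|y^J|\geq|O_8^+(2)|/600=580608$. If $J$ is $Sp_8(4)$ or $O_8^\pm(4)$, a Sylow $5$-subgroup contains at most $2^4\cdot4!=384$ conjugates of $y$, and $|y^J|\geq12^6=384\cdot7776$ by (\ref{class}). Let $J=GU_8(4)$. If $y$ has an eigenspace of dimension $7$, then $\spr_J(y)\leq8/12^7$. Otherwise its class has dimension at least $24$, and $\spr_J(y)\leq5^9/12^{12}$.
\end{proof}

\section{Simple subgroups of simple groups}\label{simple}

We return to the minimal counterexample $(G,H)$ of Proposition \ref{reduction}. We fix a maximal subgroup $M$ of $G$ containing $H$, so that $H$ is a component of $M$.

\subsection{Alternating groups}

Let $G=A_n$, and suppose first that $H$ is not primitive. Then $H$ is a component of the intersection of $G$ with some $S_k\times S_{n-k}$ or $S_k\wr S_{n/k}$, so it is the alternating group on a proper subset. Being subnormal in a point stabilizer, it equals $A_{n-1}$.

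Let $p$ be a prime dividing $n-1$, and take a $p$-element $x\in H$ with exactly one fixed point. (If $p=2$, we include a $4$-cycle when this is needed to make $x$ even.) Each Sylow $p$-subgroup of $G$ then fixes exactly one point, and those containing $x$ lie in $H$. Hence $\spr_G(x)=\spr_H(x)/n\leq\spr_H(x)/(p+1)$, a contradiction.

So $H$ is primitive. Suppose that $n\geq25$. Then $|H|<2^n$ by \cite[Corollary 1.2]{maroti}. Let $p\in\pi(H)$ with $p\geq5$. By Theorem \ref{fpr}, some $p$-element $x\in H$ moves $t>n/2$ points. It has at most $t/5$ nontrivial cycles, so
\[
|x^{S_n}|\geq g(t)=\frac{n!}{(n-t)!\,t^{t/5}}.
\]
The ratio $g(t+1)/g(t)$ is decreasing, so $g(t)\geq\min\{g(t_0),g(n)\}$ with $t_0=\lfloor n/2\rfloor+1$. Now
\[
g(t_0)\geq\left(\frac{n}{\sqrt2\,t_0^{1/5}}\right)^{t_0}\geq9^{n/2},\qquad g(n)\geq\left(\frac{n^{4/5}}3\right)^n\geq3^n.
\]
A Sylow $p$-subgroup of $S_n$ has order at most $5^{n/4}<1.5^n$. Thus $1/\spr_G(x)>2^n>|H|$, against (\ref{second}).

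For $n\leq24$ we use the list of primitive groups \cite[Appendix B]{dm}. It shows that $n$ is one of the degrees below, and that $H$ has an element $x$ of the indicated order $p$ with fewer than $p$ fixed points.
\[
\begin{array}{cccc@{\qquad}cccc}
\toprule
n&p&|H|\leq&n_p(G)\geq&n&p&|H|\leq&n_p(G)\geq\\
\midrule
6&5&60&36&15&5&20160&10^7\\
7&7&168&120&17,18&17&4080&15!\\
8,9&7&504&960&20&19&3420&17!\\
10&5&360&4536&21&7&20160&10^{14}\\
11,12&11&95040&9!&22&11&443520&10^{16}\\
13,14&13&5616&11!&23,24&23&|M_{24}|&21!\\
\bottomrule
\end{array}
\]
As $n<p^2$, the element $x$ lies in a unique Sylow $p$-subgroup of $G$. So $1/\spr_G(x)=n_p(G)\geq3|H|/5$, again contradicting (\ref{second}).

\subsection{Groups of Lie type: the choice of the prime}

Let $G$ be of Lie type in characteristic $r$, and not isomorphic to an alternating group. We leave the Tits group to Subsection \ref{sporadic}. Proper parabolic subgroups have no components, so $H$ lies in none of them. By the Borel--Tits theorem, $r$ does not divide $|C_G(H)|$. Since $|\pi(H)|\geq3$, Lemma \ref{cyclic} shows that $G$ is not $PSL_2(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)'$.

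\begin{lem}\label{prime}
There is a prime $p\in\pi(H)$ with $p\geq5$ and $p\neq r$.
\end{lem}
\begin{proof}
Otherwise $r\geq5$ and $\pi(H)=\{2,3,r\}$. For the involution $t$ of Table \ref{three} we have $1/\spr_G(t)<3/\spr_H(t)<75$. By Proposition \ref{invol}, $G$ is $PSL_3^\pm(r)$ or $PSp_4(r)$, and $\spr_H(t)<1/r$. This excludes $A_5$, $PSL_2(7)$ and $PSL_2(17)$. Hence $r\in\{5,7,13\}$, and the Sylow $3$-subgroups of $G$ are elementary abelian of order at most $9$. This leaves $H=A_6$, with $G=PSU_3(5)$ or $PSp_4(5)$. An element $x\in H$ of order $3$ now has $\spr_H(x)=1/10$ and $\spr_G(x)\leq8/3500$, against (\ref{first}).
\end{proof}

Below, the primes needed to apply Lemma \ref{cyclic} come from Zsigmondy's theorem: if $a\geq2$, $e\geq3$ and $(a,e)\neq(2,6)$, then $a$ has order $e$ modulo some prime.

\subsection{Groups of Lie type: classical groups}

By Lemma \ref{cyclic},
\begin{equation}\label{half}
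k\geq2\ \text{ and }\ d(p)\leq n/2\quad\text{for every odd }p\in\pi(H)\setminus\{r\}.
\end{equation}

Suppose that $H$ is reducible on $V$. As it lies in no proper parabolic subgroup, it fixes a nonsingular $1$-space or a decomposition $V=U\perp U^\perp$. In the second case $H$, being a component of the stabilizer, is trivial on one summand, which thus has no nonzero singular vector. In both cases $H$ is a component of the stabilizer of a nonsingular $1$-space. So $H$ is $SU_{n-1}(q)$ (with $q$ even if $n=3$) or $\Omega_{n-1}(q)$ (that is, $Sp_{n-2}(q)$ if $q$ is even). Then some $p\in\pi(H)$ has $d(p)=n-1$ or $d(p)=2\lfloor n/2\rfloor-2$, respectively, against (\ref{half}). Hence $H$ and $M$ are irreducible.

\subsubsection{Dimension at least $8$}

We use the following theorem.

\begin{teo}[{\cite[Theorem 1]{burness}}]\label{burn}
Let $G$ be a simple classical group of dimension $n\geq8$, and let $M$ be an irreducible maximal subgroup. Then $|x^G\cap M|<|x^G|^{1/2+1/n}$ for all $x\in G$ of prime order, except possibly in the following cases.
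\begin{enumerate}
\item $M$ is of type $O_n^\pm(q)$ in $Sp_n(q)$ with $q$ even, or of type $\Omega_7(q)$ in $P\Omega_8^+(q)$, or of type $\Omega_8^+(2)$ in $P\Omega_8^+(3)$.
\item $M$ is of type $Sp_n(q)$ in $PSL_n^\epsilon(q)$, or of type $Sp_{n/2}(q^2)$ in $PSp_n(q)$.
\item $M$ is of type $Sp_{n/2}(q)\wr S_2$ in $PSp_n(q)$, or of type $GL_{n/2}(q)$ in $P\Omega_n^+(q)$.
\item $M$ is of type $GU_{n/2}(q)$ in $P\Omega_n^\pm(q)$.
\item $G$ is symplectic or orthogonal, $q=2$ and $n\leq10$.
\end{enumerate}
\end{teo}

Let $p$ be the largest prime in $\pi(H)\setminus\{r\}$, and let $x\in H$ have order $p$. If $u(p)=4$, then $\pi(H)=\{2,3,5\}$. In this case $x$ has a lift of order $5$, because the Schur multiplier of $H$ is a $5'$-group, and Lemma \ref{four} contradicts (\ref{third}). So $u(p)\neq4$.

Together with (\ref{half}), this excludes case (5). In case (3), $H$ lies in a proper parabolic subgroup. In cases (1), (2) and (4), some prime in $\pi(H)$ has $d\in\{n-2,n\}$, against (\ref{half}). So the bound of Theorem \ref{burn} holds. By Proposition \ref{count} and (\ref{first}),
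\[
|\hat x^I|^{3/4}\leq\frac1{\spr_G(x)}<(p+1)|x^G\cap M|<(p+1)|\hat x^I|^{5/8}.
\]
Hence $(u-1)^{10}/4\leq|\hat x^I|<(p+1)^8$. This is false for $u\geq9$, since $p\leq u+1$, and it is false for $u=8$, where $p=7$.

\subsubsection{Dimension at most $7$}

Here the maximal subgroups are listed in \cite[Chapter 8]{bhr}. We discard the reducible ones, those without components, and those whose components lie in proper parabolic subgroups. The pairs in Table \ref{classical} contradict (\ref{half}), since $\pi(H)$ contains a prime with the indicated value of $d$. In that table $q=q_0^b$, with $b$ prime.

\begin{table}[ht]
\caption{Classical groups with $n\leq7$}\label{classical}
\small
\begin{tabular}{lll}
\toprule
$G$&$H$&$d$\\
\midrule
$PSL_n^\epsilon(q)$&$PSL_{n/2}(q^2)$, $PSp_n(q)$, $P\Omega_n(q)$ $(n\geq5)$&$4$\\
&$PSL_2(q^3)$ $(n=6,\ q>2)$&$6$\\
&$PSL_n^\epsilon(q_0)$, $(n,b)\neq(3,3)$&$3$, $4$ or $5$, with $d>n/2$\\
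&$PSU_n(q^{1/2})$, $(n,q)\neq(4,4)$&the odd one of $n-1$, $n$\\
$PSp_4(q)$&$PSL_2(q^2)$, ${}^2B_2(q)$, $PSp_4(q_0)'$ ($b$ odd)&$4$\\
$PSp_6(q)$, $\Omega_7(q)$&$P\Omega_6^\pm(q)$&$4$\\
&$PSL_2(q^3)$, $PSU_3(q)$, $G_2(q)'$&$6$\\
&$PSp_6(q_0)$, $\Omega_7(q_0)$&$4$ or $6$\\
$PSL_3(4)$&$A_6$&$2$\\
$PSU_3(5)$&$A_7$&$3$\\
$PSU_4(3)$&$PSL_3(4)$&$4$\\
\bottomrule
\end{tabular}
\end{table}

The following possibilities are left.
\begin{itemize}
\item[a)] $G=PSp_4(q)$ and $H=PSp_4(q^{1/2})'$.
\item[b)] $G=PSL_4(4)$ and $H=PSU_4(2)$.
\item[c)] $G=PSL_6^\epsilon(q)$ and $H=PSL_3^\epsilon(q)$, with $q$ odd.
\item[d)] $q\neq4$, and $H$ is $PSL_2(q)$ or $PSL_3^\epsilon(q^{1/3})$, so that $|H|\leq q^3$.
\item[e)] $q\neq4$, and $H$ belongs to a finite list of groups. Here $|H|\leq360$ if $n=3$; $|H|\leq2520$ or $H=PSU_4(2)$ if $n=4$; $|H|\leq25920$ if $n=5$; and $|H|\leq|PSU_4(3)|=3265920$ if $n\geq6$.
\end{itemize}

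In case (a), let $x\in H$ have odd prime order dividing $q+1$. This prime is at least $5$, and $\hat x$ has four distinct eigenvalues. A Sylow subgroup of $I$ contains $8$ of its conjugates, so
\[
1/\spr_G(x)=q^4(q-1)^2(q^2+1)/8>q^5>|H|,
\]
against (\ref{second}). In case (b), an element of order $5$ of $H$ has distinct eigenvalues, so $|\hat x^I|=|GL_4(4)|/15^2>10^7$. As $u(5)=16$, Proposition \ref{count} contradicts (\ref{third}).

In the other cases, let $x\in H$ have order $p$ as in Lemma \ref{prime}, choosing $d(p)=3$ in case (c). By (\ref{half}), $d\leq3$. If $d=3$, Proposition \ref{count} gives $1/\spr_G(x)\geq((q^3-1)^8/4)^{3/4}$. For $q\geq3$ this exceeds both $10^8$ and $q^8$. For $q=2$ it exceeds $40000$, while (\ref{half}) gives $\pi(H)=\{2,3,7\}$ and $|H|\leq6048$. Either way (\ref{second}) fails.

If $d\leq2$, then $p$ divides $q^2-1$, so $q\geq8$. The class of $\hat x$ has dimension at least $2e$, where $e=\min\{n-1,5\}$. By Proposition \ref{count} and (\ref{class}),
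\[
1/\spr_G(x)\geq(q(q-1))^{3e/4}.
\]
This is greater than $3q^3/5$. It is also greater than $419$, $8500$, $175000$ and $3.5\cdot10^6$ for $n=3$, $4$, $5$ and $n\geq6$, respectively. So we contradict (\ref{third}) if $H=PSU_4(2)$, and (\ref{second}) otherwise.

\subsection{Groups of Lie type: exceptional groups}

Write $G=\mathbf G^\sigma/Z$, with $\mathbf G$ simply connected of rank $\ell$ and Weyl group $W$. For the large Ree groups we write $G={}^2F_4(q^2)$, so that $q\geq2$ and
\[
\tfrac23\,q^{\dim\mathbf G}\leq|\mathbf G^\sigma|\leq q^{\dim\mathbf G}
\]
in all cases. Let $x\in H$ have prime order $p\geq5$, $p\neq r$. As $|Z|\leq3$, we may view $x$ as an element of order $p$ of $\mathbf G^\sigma$. Put $c=\dim x^{\mathbf G}$ and $\alpha=|x^G\cap P|$. The centralizer of $x$ is connected reductive of rank $\ell$, so it has at most $q^{\dim\mathbf G-c}(1+1/q)^\ell$ rational points. By (\ref{casolo}) and (\ref{second}),
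\begin{equation}\label{exc}
|H|>\frac{q^c}{0.9\,\alpha\,(1+1/q)^\ell}.
\end{equation}
The Sylow subgroup $P$ normalizes a $\sigma$-stable maximal torus $\mathbf T$, so $\alpha\leq|P|\leq|W|_p(q+1)^\ell$. It follows that $|H|>q^{c-a}$, with $a$ as in the table below. Since $a\geq\ell$, it is enough to check this for $q=2$.
\[
\begin{array}{lcccccc}
\toprule
\text{type}&G_2&{}^3D_4&F_4,\,{}^2F_4&E_6^\pm&E_7&E_8\\
\midrule
a&5&26/3&26/3&16&18&22\\
c_0&10&18&30&42&66&114\\
b&5&28/3&21&26&48&92\\
\bottomrule
\end{array}
\]

Since $p\geq5$, the centralizer of $x$ is a Levi subgroup, or has type $A_4A_4$ in $E_8$. Hence $c\geq c_0$, unless the centralizer has type $D_5T_1$ in $E_6$ (with $c=32$) or $E_6T_1$ in $E_7$ (with $c=54$). In these two cases $p$ divides $q^2-1$, so $q\geq4$. An element of order $p$ of $N_{\mathbf G}(\mathbf T)\setminus\mathbf T$ moves at least $66$, respectively $114$, root spaces. Its class has dimension at least $4/5$ of this number, so it is not conjugate to $x$. Thus $x^G\cap P$ lies in one $W$-orbit in $\mathbf T$, and $\alpha\leq27$, respectively $\alpha\leq56$. Now (\ref{exc}) gives $|H|>q^{c-4}$.

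In all cases, therefore, $|H|>q^b$, and so $|M|^3>|G|$. The maximal subgroups with this property are listed in \cite[Theorem 5]{ab}. We consider their simple components $H$ with $|H|>q^b$ and $|C_G(H)|$ prime to $r$. The component $D_4(q)$ in $F_4(q)$ or $E_6^\pm(q)$ lies in a subgroup of type $B_4(q)$, against Proposition \ref{reduction}. For the groups in Table \ref{exceptional}, $q$ has order $e$ modulo some $p\in\pi(H)$, for one of the listed values of $e$. The Sylow $p$-subgroups of $G$ are then cyclic, against Lemma \ref{cyclic}.

\begin{table}[ht]
\caption{Exceptional groups}\label{exceptional}
\small
\begin{tabular}{lll}
\toprule
$G$&$H$&$e$\\
\midrule
$G_2(q)$&$PSL_3^\pm(q)$, $G_2(q^{1/2})'$, ${}^2G_2(q)'$, $PSL_2(13)$ $(q=3,4)$,&$3,6$\\
&$J_2$ $(q=4)$, $PSU_3(3)$ $(q=5)$, $J_1$ $(q=11)$&\\
$F_4(q)$&$B_4(q)$, ${}^3D_4(q)$, ${}^2F_4(q)'$, $PSL_4(3)$ $(q=2)$&$8,12$\\
$E_6^\pm(q)$&$D_5^\pm(q)$, $F_4(q)$, $C_4(q)$, ${}^3D_4(q)$, $E_6^\pm(q^{1/2})$&$8,9,12$\\
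${}^2E_6(2)$&$Fi_{22}$, $\Omega_7(3)$, $A_{12}$&$10,12$\\
$E_7(q)$&$E_6^\pm(q)$, $PSL_8^\pm(q)$, $E_7(q^{1/2})$&$7,8$\\
$E_8(q)$&$D_8(q)$, $E_8(q^{1/2})$&$7$\\
\bottomrule
\end{tabular}
\end{table}

Three pairs remain:
\[
F_4(q^{1/2})<F_4(q),\qquad{}^3D_4(q^{1/2})<{}^3D_4(q),\qquad G_2(q)'<{}^3D_4(q).
\]
In the first two, choose $p$ so that $q^{1/2}$ has order $12$ modulo $p$. Then $x$ is regular in $\mathbf G$. In the third, choose $p$ so that $q$ has order $3$ modulo $p$. On the $8$-dimensional module $x$ has the eigenvalue $1$ twice and six distinct eigenvalues $\lambda^{\pm1},\lambda^{\pm q},\lambda^{\pm q^2}$, so it is again regular. Thus $c=48,24,24$, while $|H|$ is less than $q^{26},q^{14},q^{14}$, respectively. This contradicts $|H|>q^{c-a}$.

\subsection{Sporadic groups}\label{sporadic}

Let $G$ be a sporadic group or the Tits group. By Lemma \ref{cyclic}, $p^2$ divides $|G|$ for every odd $p\in\pi(H)$. Let $b_p$ be the smallest size of a class of elements of order $p$ in $G$, divided by $|G|_p$. Then $1/\spr_G(x)\geq b_p$ whenever $|x|=p$. The values below are read from \cite{atlas}.

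Suppose that $\pi(H)=\{2,3,5\}$. We have $b_5>9500$, against (\ref{third}), unless $G$ is $J_2$ or $HS$. In $J_2$ we have $H=A_5$ and $b_5>80$. In $HS$ we have $H=A_5$ or $A_6$, and $b_5>700$. Both contradict (\ref{first}).

So $\pi(H)$ contains a prime $p\geq7$. If $G$ is the Monster, then $b_p>10^{38}$, while its proper subgroups have order less than $10^{34}$. This contradicts (\ref{second}). The group $J_4$ would require $\pi(H)=\{2,3,11\}$, which does not occur in Table \ref{three}. Hence $G$ is $He$, $O'N$, $Co_1$, $Th$, $Fi_{24}'$ or $B$, and $\pi(H)\subseteq\{2,3,5,7\}$.

In these six groups $b_7>9000>8\cdot288$, so (\ref{first}) excludes $\pi(H)=\{2,3,7\}$. Thus $5\in\pi(H)$ and $G\neq O'N$. By \cite{zav}, a simple $\{2,3,5,7\}$-group has order less than $2\cdot10^8$, and at most $604800$ if its order divides $|He|$. But $b_5>5\cdot10^5$ in $He$, and $b_5>2\cdot10^9$ in the other four groups. This contradicts (\ref{second}).

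No simple group $G$ is left, and Theorem \ref{elements} is proved. \qed

\end{document}
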